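# Non-existence of the vanishing viscosity limit for Riemann problems in the chemical flooding model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the chemical flooding model with adsorption, capillarity and diffusion, for exact Riemann data, as the two dissipation coefficients tend to zero in a fixed ratio. We prove that the limit need not exist. Different subsequences can converge strongly to different weak solutions, and these need not be scale-invariant. For a whole interval of ratios, the Riemann problem has a solution that is admissible by the traveling wave criterion, yet no subsequence converges to it. The examples have S-shaped flow functions and arbitrarily small data, and they occur arbitrarily $C^1$-close to any model whose contact field has a singular point. The divergence persists when the adsorption also tends to zero.

## 1. Introduction

This paper concerns the relation between the traveling wave admissibility criterion and the limit it is meant to describe. We work with the model

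$$
s_t+f(s,c)_x=0,\qquad [cs+\alpha a(c)]_t+[cf(s,c)]_x=0 \tag{1}
$$

for the displacement of oil by water carrying a chemical agent. The unknowns are the water saturation $s$ and the concentration $c$, and we write $U=(s,c)$. The isotherm $a$ is increasing and concave, and $\alpha\ge0$ measures the strength of adsorption. The case $\alpha=0$ is the polymer (Glimm–Isaacson) model.

We call the flow function $f\in C^\infty([0,1]^2)$ *S-shaped* if, for each $c$:

- $f(0,c)=0$, $f(1,c)=1$ and $f_s(0,c)=f_s(1,c)=0$;
- $f_s>0$ on $(0,1)$;
- $f_{ss}$ has exactly one zero in $(0,1)$, where it passes from positive to negative values.

Capillarity and diffusion turn (1) into the parabolic system

$$
\begin{aligned}
s_t+f(s,c)_x&=\varepsilon_c s_{xx},\\
[cs+\alpha a(c)]_t+[cf(s,c)]_x&=\varepsilon_c(cs_x)_x+\varepsilon_d c_{xx}.
\end{aligned} \tag{2}
$$

We put $\kappa=\varepsilon_d/\varepsilon_c$, and for both systems we take Riemann data

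$$
U|_{t=0}=U_L\ \text{ for }x<0,\qquad U|_{t=0}=U_R\ \text{ for }x>0. \tag{3}
$$

**Definition (profile criterion [9, 2]).** Fix $\kappa>0$. A shock of (1) is admissible if (2) has a traveling wave with the same end states and speed.

Johansen and Winther [12] solved the Riemann problem when $f$ is monotone in $c$. Without monotonicity one meets discontinuities in the *crossing* configuration $f_s(U_-)<\sigma<f_s(U_+)$, where $\sigma$ is the speed. Admissible ones are called undercompressive. Bakharev, Enin, Petrova and Rastegaev [2] treated flow functions that change monotonicity once. They showed that the speed of such a shock depends on $\kappa$ and is unique once $\kappa$ is fixed; see also Shen [20]. Matveenko and Rastegaev [15] and Petrova and Rastegaev [17] proved that the profile criterion gives uniqueness among piecewise smooth solutions in a quarter plane. The latter work allows almost arbitrary $f$.

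Petrova, Plohr and Marchesin [16] defined admissible contact discontinuities of the polymer model by letting $\alpha\to0$ in admissible Riemann solutions. They asked which contacts arise from all possible limits $\alpha,\varepsilon_c,\varepsilon_d\to0$.

Behind this theory is the expectation that, once $\kappa$ is fixed, the solutions of (2)–(3) converge to the Riemann solution selected by the profile criterion. Convergence is known for strictly hyperbolic systems with identity viscosity and data of small variation [4]. It is also known for a class of triangular resonant systems with viscosity in one equation [5].

Some limitations of the profile criterion are known too. In systems of mixed type it can admit several solutions [1], and computations show oscillatory waves [8]. Time-periodic viscous shocks bifurcate from traveling waves under spectral hypotheses [19, 22], and a spectral crossing of this type was found numerically for an artificial $3\times3$ system [3].

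We show that the expectation is false for (2). Call $U_*=(s_*,c_*)\in(0,1)^2$ a *singular point* of $f$ if

$$
f_s(U_*)=f(U_*)/s_*,\qquad f_c(U_*)=0 .
$$

These are the zeros of the contact field studied by de Souza and Marchesin [6]. The saddle of the "boomerang" model in [2, 16] is an example. Every S-shaped function that is independent of $c$ also has singular points.

**Theorem 1.** *Let $f_0$ be S-shaped with a singular point $U_*$, and let $a$ be a quadratic polynomial with $a'>0>a''$ on $[0,1]$. There exist*

- *an S-shaped $f$, arbitrarily close to $f_0$ in $C^1$,*
- *states $U_L=(s_*,c_L)$ and $U_R=(s_*,c_R)$, with $c_L>c_R$, arbitrarily close to $U_*$,*
- *a nondegenerate compact interval $J\subset(0,\infty)$ and constants $\alpha_0,d>0$,*

*such that the following statements hold for every $\alpha\in(0,\alpha_0)$.*

*(a) Let $\kappa/\alpha\in J$. For each $\varepsilon_c>0$, problem (2)–(3) has a global solution $U^{\varepsilon_c}$, smooth for $t>0$ and unique in the class of Lemma 5. As $\varepsilon_c\to0$, this family is relatively compact in $L^1_{\rm loc}$. Every limit point is a weak solution of (1), (3) in which $c$ jumps from $c_L$ to $c_R$ across a Lipschitz front $x=\Gamma(t)$.*

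*(b) Let $\kappa/\alpha\in J$. Problem (1), (3) has a scale-invariant solution that satisfies the profile criterion and contains an undercompressive shock, of speed $\sigma_{\rm tw}$. However, every limit point in (a) has*

$$\Gamma'\ge\sigma_{\rm tw}+d\quad\text{a.e.},$$

*and its front violates the profile criterion at almost every time.*

*(c) For uncountably many $\kappa$ with $\kappa/\alpha\in J$, the family $U^{\varepsilon_c}$ does not converge, even in the sense of distributions. More precisely, there is a speed $\bar\sigma$ such that, for every $t_0>0$, one limit point satisfies*

$$
\Gamma'\le\bar\sigma-d\ \text{ a.e. on }(0,t_0),\qquad \Gamma'\ge\bar\sigma+d\ \text{ a.e. on }(t_0,\infty), \tag{4}
$$

*and another satisfies (4) with the two intervals interchanged.*

By scaling, part (c) also says that a single solution of (2)–(3), with fixed coefficients, approaches no wave pattern in $x/t$ as $t\to\infty$.

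The next result addresses the question in [16].

**Corollary 2.** *For the same $f$, $a$ and data, there is a sequence $(\alpha,\varepsilon_c,\varepsilon_d)\to0$ along which $\alpha\varepsilon_c/\varepsilon_d$ converges to a positive number but the solutions of (2)–(3) diverge. Its limit points include two distinct weak solutions of the polymer model, each with a crossing contact discontinuity of non-constant speed. One may take $\varepsilon_c$ as small as desired relative to $\alpha$.*

Thus no criterion for contacts can admit all limits in this regime and still give uniqueness. This is consistent with the results of [16], where $\alpha\varepsilon_c/\varepsilon_d\to0$.

**Remark.** The mechanism is a feedback loop inside the front. The speed of an undercompressive front depends on its steepness. The speed determines the saturation within the front, and the saturation determines how fast the chemical diffuses, which in turn changes the steepness. We prove that this loop can imitate any equation in a large class of nonlinear Volterra equations (Proposition 6), and we then choose a chaotic one.

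The idea of embedding prescribed dynamics in a parabolic equation through a nonlocal term appears in Fiedler and Poláčik [7]. Oscillations caused by point feedback appear in Guidotti and Merino [10]. Here the nonlocal term has to be produced by the local system (2) itself. We also use Lagrangian coordinates [23, 18], the Cole–Hopf transformation [11], and the usual nested interval argument for interval maps [13].

The paper is organized as follows. In Sec. 2 we construct $f$ and reformulate (2). In Sec. 3 we reduce the dynamics of the front to a Volterra equation, uniformly in time. In Sec. 4 we choose that equation and prove Theorem 1 and Corollary 2.

## 2. Background and construction of the model

### 2.1. Linear estimates

We write $\|\cdot\|_k$ for the norm of $C^k(\mathbb R)$ in the variable $y$; for non-integer $k$ this is the Hölder norm. Set $\beta=1/4$ and $\ell=\ell(\tau)=\min(1,\sqrt\tau)$, and define

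$$
|||p|||_T=\sup_{0<\tau\le T}\big(\|p\|_1+\ell^{1+\beta}\|p\|_{2+\beta}\big).
$$

By interpolation, this norm also controls $\ell^\beta\|p\|_{1+\beta}$ and $\ell\|p\|_2$. Let $\mathcal T_\mu E$ denote the solution of $\mu p_\tau=p_{yy}-p+E$ with $p|_{\tau=0}=0$.

**Lemma 3.** *Let $\beta'\in\{1/4,1/2\}$ and $0\le k\le1+\beta$. With suprema over $(0,T]$,*

$$
\begin{aligned}
\sup \ell^k\|\mathcal T_\mu E\|_{2+\beta'}&\le C\sup\ell^k\|E\|_{\beta'},\\
\sup\|\mathcal T_\mu E\|_{3/2}&\le C\sup\|E\|_0,\\
|||\mathcal T_\mu E|||_T&\le C_\mu\sup\ell^{1+\beta}\|E\|_\beta .
\end{aligned}
$$

*The constants do not depend on $T$, and $C$ does not depend on $\mu>0$.*

*Proof.* We have

$$
\mathcal T_\mu E(\tau)=\int_0^{\tau/\mu}K(r,\cdot)*E(\tau-\mu r)\,dr,\qquad K(r,y)=\frac{e^{-r-y^2/4r}}{\sqrt{4\pi r}} .
$$

For $k=0$, the first bound is the Schauder estimate for sources that are Hölder in space and bounded in time [14]. For general $k$ this estimate covers the range $r\le\tau/2\mu$, where $\ell$ changes by a bounded factor. On the remaining range, use $\|K*E\|_{2+\beta'}\le Cr^{-1}\|E\|_{\beta'}$ and the fact that the mean of $\ell^{-k}$ over $(0,\tau/2)$ is at most $C\ell(\tau)^{-k}$.

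The other bounds follow by integrating

$$
\|K*E\|_{3/2}\le Ce^{-r}(1+r^{-3/4})\|E\|_0,\qquad \|K*E\|_1\le Ce^{-r}(1+r^{(\beta-1)/2})\|E\|_\beta .\qquad\square
$$

### 2.2. The flow function

A *feedback function* is a smooth function $H(Z,u)$ on $\mathbb R^2$ with two properties:

- it is convex in $Z$, zero for $Z\le-1$, and affine in $Z$ beyond some fixed value;
- it vanishes unless $u$ lies in a fixed compact subset of $(-1,0)\cup(0,1)$.

In particular, $H\ge0$ and $0\le H_Z\le C$.

Fix a smooth, odd, nondecreasing function $\theta$ with $\theta'(0)>0$ and $\theta=1$ on $[1,\infty)$. For small $\nu>0$, let $\Psi(\cdot,u)$ be the inverse of the increasing convex function $j\mapsto\nu^9j+\nu H(j-\nu^{-1},u)$. Define

$$
G(v,u)=\Psi\big(\theta(\nu^{-12}u)(v-1),u\big)+\nu^{-4}\theta'(\nu^{-12}u). \tag{5}
$$

Then $G$ is smooth and concave in $v$, and $G_v$ has the sign of $u$. For $|u|\ge\nu^{12}$ we have $G(1,u)=0$, $|G_v|\ge1/(C\nu)$, and

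$$
v=1+\operatorname{sgn}(u)\big[\nu^9G+\nu H(G-\nu^{-1},u)\big]. \tag{6}
$$

Near $u=\pm1$, this gives $G=\pm\nu^{-9}(v-1)$.

Let $\sigma_*=f_0(U_*)/s_*$. For small $R>0$, put

$$\Delta=R^3,\qquad c=c_*+\Delta u,\qquad c_L=c_*+\Delta,\qquad c_R=c_*-\Delta .$$

**Lemma 4.** *There is an interval $I_*$ around $s_*$, independent of $H$ and $\nu$, with the following property. For all sufficiently small $\varepsilon>0$, there is an S-shaped $f$ with $\|f-f_0\|_{C^1}\le C(f_0)R$ and*

$$
f(s,c)=\sigma_*s\Big[1+\varepsilon G\Big(\frac{s_*}s,u\Big)-\varepsilon^2\Big(\frac{s_*}s-1\Big)^2\Big]\qquad(s\in I_*,\ |u|\le1). \tag{7}
$$

*Proof.* The tangent to $f_0(\cdot,c_*)$ at $s_*$ passes through the origin, so $\partial_s^2f_0(U_*)<0$. Let $0\le\chi\le1$ be a cutoff equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Set

$$
f_1=f_0+\chi\Big(\frac{s-s_*}R\Big)\chi\Big(\frac u2\Big)\big[f_0(s,c_*)-f_0(s,c)\big].
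$$

On the support of the cutoffs the bracket is $O(R^4)$, its $c$-derivative is $O(R)$, and its $s$-derivatives are $O(R^3)$. Hence $f_1$ is S-shaped and $O(R)$-close to $f_0$ in $C^1$. It is independent of $c$ on the rectangle $|s-s_*|\le R$, $|u|\le2$.

Modify $f_1(\cdot,c_*)$ on $|s-s_*|<R^3$ to obtain a function $\tilde f$ that equals $\sigma_*s$ on a closed interval $I_*$ and has $\tilde f''<0$ elsewhere in this range. Let $\tilde\chi$ be a cutoff supported in the same range and equal to $1$ near $I_*$. Put

$$
f_2=\tilde f(s)+\tilde\chi(s)\,\sigma_*s\big[\varepsilon G(s_*/s,u)-\varepsilon^2(s_*/s-1)^2\big].
$$

The function $sG(s_*/s,u)$ is concave in $s$, and $s(s_*/s-1)^2$ has positive second derivative. So $\partial_s^2f_2<0$ where $\tilde\chi=1$, and, for small $\varepsilon$, on the whole rectangle. Take $f=\chi(u)f_2+(1-\chi(u))f_1$ on the rectangle and $f=f_1$ elsewhere. Since $\tilde f-f_1=O(R^6)$ with derivative $O(R^3)$, we have $\|f-f_1\|_{C^1}=O(R^3)$ for small $\varepsilon$. $\square$

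For $s\in I_*$, formula (7) gives

$$
f_s(s,c_L)=\sigma_*\big(1-\varepsilon\nu^{-9}+O(\varepsilon^2)\big),\qquad f_s(s,c_R)=\sigma_*\big(1+\varepsilon\nu^{-9}+O(\varepsilon^2)\big). \tag{8}
$$

### 2.3. Lagrangian form

Write $a(c)=\text{const}+a_1c+a_2\Delta^2b(u)$, where $b(u)=1-u^2$ and $a_1,a_2>0$. With $\rho=s+\alpha a_1$ and $\Phi=f-\varepsilon_cs_x$, system (2) reads

$$
\rho_t+\Phi_x=0,\qquad[u\rho+\alpha a_2\Delta\, b(u)]_t+(u\Phi)_x=\varepsilon_du_{xx}. \tag{9}
$$

Rescaling $(x,t)$ multiplies $\varepsilon_c$ and $\varepsilon_d$ by the same factor and preserves (3). It is therefore enough to study the long-time behavior of one solution for each $\kappa$. We take

$$
\varepsilon_d=\alpha a_2\Delta\,\sigma_*,\qquad\varepsilon_c=m\varepsilon\sigma_*,\qquad m=\frac1{1+\lambda\nu},\qquad\lambda\in[1,2].
$$

The interval $J$ in Theorem 1 is the range of $\kappa/\alpha=a_2\Delta(1+\lambda\nu)/\varepsilon$. Set

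$$
\rho_*=s_*+\alpha a_1,\qquad v=\frac{\rho_*}\rho,\qquad\zeta=\frac{\alpha a_2\Delta}{\rho_*},\qquad\mu=\frac\zeta\varepsilon,\qquad\tau=\zeta\sigma_*t .
$$

**Convention.** We fix $R$ and $H$, then take $\nu$ small, and then take $\varepsilon$ and $\mu$ small in terms of $\nu$. For fixed $\varepsilon$, smallness of $\mu$ means $\alpha<\alpha_0$. Unless stated otherwise, constants $C$ and $O(\cdot)$ are independent of $\nu,\varepsilon,\mu,\lambda$ and time. Constants $C_\nu$ may also depend on $\nu$.

Define $\hat G(v,u)$ by $f/\rho=\sigma_*(1+\varepsilon\hat G)$, using (7) also for $|u|>1$. For fixed $\nu$, we have $\hat G\to G$ with all derivatives on $|v-1|\le2\nu^{1/2}$ as $\varepsilon,\mu\to0$. Like $G$, the function $\hat G$ is independent of $u$ near $u=\pm1$.

Introduce the Lagrangian coordinate $y$ by

$$x=y+\sigma_*t+\xi(\tau,y),\qquad x_y=v,\qquad x_t=\Phi/\rho .$$

Then $\Phi/\rho=\sigma_*(1+\varepsilon w)$, and (9) becomes

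$$
\mu\xi_\tau=w:=\hat G(v,u)+mv^{-2}v_y,\qquad v=1+\xi_y, \tag{10}
$$

$$
n_\tau=\big[v^{-1}u_y+(1+\varepsilon w)b(u)\big]_y,\qquad n:=u+\zeta v\,b(u). \tag{11}
$$

The initial data are $\xi=0$ and $n=-\operatorname{sgn}y$.

Solving for $u$ shows that $u-n$ is $\zeta b(n)$ times a smooth function of $(n,v)$. So the bracket in (11) equals $(1+A)n_y+(1+B)b(n)$, where

$$
A=v^{-1}-1+\zeta A_1(n,v),\qquad B=\varepsilon B_1(n,v)+\varepsilon B_2(n,v)v_y . \tag{12}
$$

The functions $A_1,B_1,B_2$ and their derivatives are bounded by constants $C_\nu$.

Now put $n=-\varphi_y/\varphi$ with $\varphi=\cosh y+g$. Equation (11) follows from

$$
(\log\varphi)_\tau=-(1+A)n_y-(1+B)b(n), \tag{13}
$$

which is equivalent to

$$
g_\tau-g_{yy}+g=A(g_{yy}-g)+(A-B)D,\qquad g|_{\tau=0}=-\tfrac12e^{-|y|}. \tag{14}
$$

Here

$$
D=\varphi\, b(n)=\frac{(e^{-y}+g-g_y)(e^y+g+g_y)}{\cosh y+g}.
$$

For bounded $(g,g_y)$ with $g\ge-3/4$, both $n$ and $D$ are smooth functions of $(y,g,g_y)$, bounded with all derivatives uniformly in $y$.

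Let $g^0$ solve (14) with zero right-hand side. Then $g^0\ge-1/2$ and $|||g^0|||_\infty\le C$. The corresponding function $n^0$ is the odd, decreasing solution of the viscous Burgers equation with step data. Since $g^0(\tau,0)=-\frac12\operatorname{erfc}\sqrt\tau$, its steepness is

$$
q^0(\tau):=-n^0_y(\tau,0)=1+\frac{e^{-\tau}}{\sqrt{\pi\tau}\,(1+\operatorname{erf}\sqrt\tau)} . \tag{15}
$$

Thus $q^0$ is decreasing and comparable to $1/\ell$. For $\tau\ge1$ we have $\|g^0\|_3\le C(q^0-1)$.

### 2.4. Local solvability

**Lemma 5.** *System (10), (14) has a unique maximal solution that is smooth for $\tau>0$, with derivatives bounded in $y$, and satisfies*

$$|||g-g^0|||_T\le\nu,\qquad |||\xi|||_T\le T^{1/4}$$

*for all small $T$. It depends continuously on $\lambda$ and satisfies $|n|\le1$ and $|u|\le1$. Near $\tau=0$, the quantities $\ell^{-1}\|v-1\|_0$, $\|v\|_1$ and $\ell^\beta\|v\|_{1+\beta}$ are bounded. The solution can be continued as long as $|v-1|\le\nu^{1/2}$, $|||g-g^0|||\le\nu^{1/2}$, and $\|v\|_{1+\beta}$ does not blow up.*

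*Proof.* In this proof $O(\cdot)$ may depend on all parameters. Write the system as

$$
g=g^0+\mathcal T_1\big[A(g_{yy}-g)+(A-B)D\big],\qquad
\xi=\mathcal T_{\mu/m}\big[\xi+\hat G/m+(v^{-2}-1)\xi_{yy}\big].
$$

We use Lemma 3 and the product estimate

$$
\ell^{1+\beta}\|Ap_{yy}\|_\beta\le C\big(\|A\|_0+\ell^\beta\|A\|_\beta\big)\,|||p|||_T. \tag{16}
$$

On the stated ball, $\|\hat G\|_\beta=O(\ell^{-\beta})$. So the second map has norm $O(T^{1/2})$ and Lipschitz constant $O(T^{1/4})$. For the first map, the norm of the $\mathcal T_1$ term and its Lipschitz constant in $g$ are at most $C_\nu\zeta+O(T^{1/4})$. Its Lipschitz constant in $\xi$ is $O(1)$.

For small $T$ we therefore have a contraction, provided the norm of $\xi$ is given a large weight. The bound $|||\xi|||_T=O(T^{1/2})$ gives the estimates near $\tau=0$. For $\tau>0$ the system is uniformly parabolic with triangular principal part. Smoothness, continuation and continuous dependence then follow from standard Schauder theory.

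Finally, (13) shows that $\psi=\log\varphi\pm y$ solves

$$\psi_\tau=(1+A)\psi_{yy}-(1+B)(n\pm1)\psi_y .$$

Both functions are initially monotone. The maximum principle for $\psi(\tau,y)-\psi(\tau,y')$ on $y>y'$ shows that they remain monotone. This gives $|n|\le1$, which is equivalent to $|u|\le1$. $\square$

## 3. Dynamics inside the concentration front

Suppose that $|||g-g^0|||\le\nu^{1/2}$. Then

$$|n-n^0|+\ell|n_y-n^0_y|\le C\nu^{1/2},\qquad \|n_y\|_\beta\le C\ell^{-1-\beta}.$$

Also $-n^0_y\ge1/(C\ell)$ for $|y|\le\ell/C$. It follows that $n(\tau,\cdot)$ has the following properties.

**(P)** The function $n$ has a single zero $y_0$, and $q:=-n_y(y_0)\ge1/C$. Everywhere, $|n_y|\le Cq$ and $|n+\tanh y|\le C\operatorname{sech}y$. The set $\{|n|<2\nu^{12}\}$ is an interval, on which $-n_y=q\,(1+O(\nu^3))$.

The last estimate holds because this interval has length $O(\nu^{12}\ell)$ and $12\beta=3$. We fix $Y$, independent of $\nu$, so large that for $|y|\ge Y$ both $n$ and $u$ lie in the neighborhoods of $\pm1$ where $H\equiv0$.

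We measure the width of the front by

$$
Z(\tau)=\frac1\nu\Big(\frac1{m\,q(\tau)}-1\Big).
$$

To record its position, fix $\chi_0\in C_c^\infty(-1,1)$ with integral $1$ and set

$$
\gamma(t)=\sigma_*t+\int\xi\chi_0\,dy,\qquad j(\tau)=\int w\chi_0\,dy .
$$

By (10), $\gamma'=\sigma_*(1+\varepsilon j)$. Define $\tau_\nu$ by $q^0(\tau_\nu)=1+\nu$, and put

$$
\sigma_\lambda=\sigma_*\Big(1+\frac\varepsilon{\nu m}\Big),\qquad d=\sigma_*\varepsilon\nu .
$$

The main step toward Theorem 1 is the following result.

**Proposition 6.** *Let $F_i$ be finitely many smooth functions, zero on $(-\infty,-1/2]$ and constant near $+\infty$. Let $k_i\in L^1(0,\infty)$ have integral zero, let $0<\eta<1$, and put $Z_*=4+\sum_i\|k_i\|_{L^1}\sup|F_i|$.*

*There are a feedback function $H$ and a constant $R_0\ge2$ with the following property. For small $\nu$, then small $\varepsilon$ and $\mu$, and every $\lambda\in[1,2]$, the solution is global and satisfies*

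$$
\|v-1\|_\beta\le\nu^{1/2},\qquad|||g-g^0|||\le\nu^{1/2},\qquad Z\le Z_* . \tag{17}
$$

*For $\tau\le\tau_\nu-R_0$ we have $Z\le-1$. At all later times,*

$$
\Big|Z(\tau)-\lambda+e^{\tau_\nu-\tau}-\sum_i\int_0^\tau k_i(r)F_i(Z(\tau-r))\,dr\Big|\le\eta, \tag{18}
$$

*and, up to an error bounded independently of $t_1$ and $t_2$,*

$$
\gamma(t_2)-\gamma(t_1)=\int_{t_1}^{t_2}\Big(\sigma_\lambda+d\big[(Z-\lambda)^2+O(\nu)\big]\Big)dt . \tag{19}
$$

We first find the saturation for a frozen concentration profile. We then show that the true saturation stays close to it.

### 3.1. Steady saturation profiles

**Lemma 7.** *Let $n\in C^1(\mathbb R)$ satisfy (P), with $Z\le Z_*$. Suppose that $|v-1|\le\nu^{1/2}$ and that*

$$G(v,n)+mv^{-2}v'=j$$

*on $\mathbb R$ for some constant $j$. Then*

$$
\begin{gathered}
j=\nu^{-1}+Z+O(\nu^2),\qquad\big\|v-1-\nu\operatorname{sgn}(n)H(Z,n)\big\|_\beta\le C\nu^{7/4},\\
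|G(v,n)|\le C\nu^{-4},\qquad|v-1|\le C\nu^8\ \text{ at }y_0\text{ and for }|y|\ge Y .
\end{gathered} \tag{20}
$$

*Proof.* Let $I=[y_-,y_+]=\{|n|\le\nu^{12}\}$.

*Outside $I$.* To the left of $I$, (6) gives $G\le\nu^{-9}(v-1)$. A solution lying below $1+\nu^9j$ at some point would leave the strip $|v-1|\le\nu^{1/2}$ as $y$ decreases. Hence $v\ge1+\nu^9j$ there.

If $j\le\nu^{-1}-1$, the constant $1+\nu^9j$ solves the equation to the left of $I$. Since $G_v\ge1/(C\nu)$, it is the only solution that remains in the strip. The same argument applies on $y\le-Y$ for every $j$. Symmetric statements hold on the right, with $v\le1-\nu^9j$.

In all cases, $1$ lies between $v(y_-)$ and $v(y_+)$, and $\operatorname{osc}_Iv\ge2\nu^9|j|$.

*Inside $I$.* The equation is

$$
m(1/v)'=\nu^{-9}\theta(\nu^{-12}n)(v-1)+\nu^{-4}\theta'(\nu^{-12}n)-j .
$$

By (P), the middle term has integral $2\nu^8q^{-1}(1+O(\nu^3))$. The other two terms have $L^1(I)$ norm at most $C\nu^3\operatorname{osc}_Iv$. Therefore $\operatorname{osc}_Iv\le C\nu^8$, $|j|\le C/\nu$, and

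$$
v(y_-)-v(y_+)=\frac{2\nu^8}{mq}+O(\nu^{11}). \tag{21}
$$

If $j\le\nu^{-1}-1$, the left side of (21) equals $2\nu^9j$. This gives the formula for $j$, and $v'=0$ outside $I$.

*The case $j>\nu^{-1}-1$.* Now (21) gives $j\le\nu^{-1}+Z+O(\nu^2)$. Thus $Z\ge-2$, so $q\le2$ and $|n'|\le C$. Put $W=j-G=mv^{-2}v'$. Differentiating (6) to the left of $I$ yields

$$
(\nu^9+\nu H_Z)\,W'=-v^2W/m+\nu H_u\,n' .
$$

Since $j-\nu^{-1}\le Z_*+1$, the last term is $O(\nu(1+|W|))$. If $|W|$ exceeded a large multiple of $\nu$, it would grow exponentially as $y\to-\infty$. Hence $|W|\le C\nu$.

Moreover, $H\equiv0$ on an interval of length at least $1/C$ ending at $y_-$. On that interval $W$ decays at a rate comparable to $\nu^{-9}$. So $v(y_-)=1+\nu^9j+O(\nu^{11})$. The right side is symmetric, and (21) again gives the formula for $j$.

*Conclusion.* Let $e=v-1-\nu\operatorname{sgn}(n)H(Z,n)$. Outside $I$ we have $G=\nu^{-1}+Z+O(\nu)$, so (6) gives $|e|\le C\nu^2$. Also $|e'|\le C\nu$ there, because $H(Z,\cdot)\equiv0$ unless $|n'|\le C$. Inside $I$ we have $|e|\le C\nu^8$ and $|e'|+|G|\le C\nu^{-4}$. Interpolation gives $\|e\|_\beta\le C\nu^{7/4}$. $\square$

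### 3.2. The saturation follows its steady profile

**Lemma 8.** *Suppose that (17) holds on $(0,T]$. If $\varepsilon$ and $\mu$ are small in terms of $\nu$, independently of $T$ and $\lambda$, then (20) holds at each $\tau\le T$ with $j=j(\tau)$. Moreover, $\ell^\beta\|v\|_{1+\beta}\le C_\nu$.*

*Proof.* *Step 1: regularity.* Let $\mathcal T=\mathcal T_{\mu/m}$ and $N(v)=-(v-1)^2/v$. Differentiating (10) gives

$$
v-1=\mathcal T(v-1)+\partial_y\mathcal T(\hat G/m)+\partial_y^2\mathcal TN(v).
$$

By (17),

$$\|N(v)\|_{1/2}\le C\nu^{1/2}\|v-1\|_{1/2},\qquad \|N(v)_y\|_\beta\le C\nu^{1/2}\|v_y\|_\beta,\qquad \|\hat G\|_\beta\le C_\nu\ell^{-\beta}.$$

Apply Lemma 3 and absorb the $N(v)$ term, which is allowed because the suprema are finite by Lemma 5. We obtain

$$
\sup\|v\|_{1/2}\le C(1+\sup|\hat G|)\le C_\nu,\qquad\sup\ell^\beta\|v\|_{1+\beta}\le C_\nu . \tag{22}
$$

In particular, (14) gives $|g_\tau|\le C_\nu/\ell$.

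*Step 2: the region $|y|\le Y+1$.* Fix $\nu$. Suppose that (20), with doubled constants, fails in this region at times $\bar\tau$ along a sequence with $\varepsilon,\mu\to0$. We may assume that $\lambda$ converges.

Extend the solution to $\tau<0$ by $v=1$ and $u=n=-\operatorname{sgn}y$. The equation $\mu v_\tau=w_y$ still holds. Use the fast time $\hat\tau=(\tau-\bar\tau)/\mu\le0$. After passing to a subsequence, there are two cases.

- If $\bar\tau$ stays away from $0$, the bounds on $g$ and $g_\tau$ show that $n$ converges in $C^1_{\rm loc}$ to a function $\bar n(y)$ independent of $\hat\tau$. This function satisfies (P), and $q$ and $Z$ converge to the values for $\bar n$.
- If $\bar\tau\to0$, then $g$ tends uniformly to its initial value, so $n$ tends weakly to $\bar n=-\operatorname{sgn}y$. Since $|n|\le1$, the convergence holds in $L^1_{\rm loc}$. In this case set $y_0=0$.

By (22) and the equation, $v$ is equicontinuous in $(\hat\tau,y)$. The local energy estimate bounds $v_y$ in $L^2_{\rm loc}$. Hence a subsequence converges locally uniformly, and in $C^\beta_{\rm loc}$ at $\hat\tau=0$, to a solution of

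$$
v_{\hat\tau}=\big[G(v,\bar n(y))+mv^{-2}v_y\big]_y\quad\text{on }(-\infty,0]\times\mathbb R,\qquad|v-1|\le\nu^{1/2}. \tag{23}
$$

We claim that (23) has at most one such solution. Let $v_1,v_2$ be two, and let $\omega=\operatorname{sech}(y-y_0)$. Both $G_v$ and $\omega'$ have the sign of $\bar n$. The usual $L^1$ (Kato) inequality therefore gives

$$
\frac d{d\hat\tau}\int|v_1-v_2|\,\omega\le-\int\big|G(v_1,\bar n)-G(v_2,\bar n)\big|\,|\omega'|+m\int\big|v_1^{-1}-v_2^{-1}\big|\,\omega'' .
$$

For $|y-y_0|\le1/2$ we have $\omega''\le-\omega/2$. Elsewhere $\omega''\le\omega$, $|\omega'|\ge\omega/3$ and $|G_v|\ge1/(C\nu)$. So the right side is at most $-\frac14\int|v_1-v_2|\,\omega$. This integral is bounded as $\hat\tau\to-\infty$, so it vanishes, which proves the claim.

The limit thus equals its backward time translates, and so it is steady. Note that $j(\tau)=\int(\hat G\chi_0+mv^{-1}\chi_0')\,dy$ passes to the limit.

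In the first case, Lemma 7 contradicts the assumed failure of (20). In the second case the limit is $v\equiv1$, so $j\to0$. Also $q\to\infty$, so $\nu^{-1}+Z\to0$ and eventually $H(Z,\cdot)\equiv0$. Again (20) holds along the sequence, a contradiction.

*Step 3: the region $|y|\ge Y$.* Here $\hat G$ does not depend on $u$. The maximum principle and Step 2 give $|v-1|\le C\nu^8$. Hence $|\hat G|\le C\nu^{-4}$ on the whole line, and (22) improves to $\|v\|_{1/2}\le C\nu^{-4}$. By interpolation, the $C^\beta$ norm of $v-1$ on $|y|\ge Y$ is $O(\nu^2)$. $\square$

### 3.3. Proof of Proposition 6

*Step 1: choice of $H$.* For $S\in C_c^\infty(0,\infty)$, put

$$k_S(r)=-\int_0^\infty K_r(r,y)S(y)\,dy .$$

These kernels have integral zero. We claim that they are dense among the $L^1$ functions with integral zero.

Suppose that $\psi\in L^\infty(0,\infty)$ annihilates all of them. Since $K_r=K_{yy}-K$, the bounded function $V(y)=\int_0^\infty\psi(r)K(r,y)\,dr$ satisfies $V''=V$ on $y>0$. It is therefore a multiple of $\int_0^\infty K\,dr=e^{-y}/2$. Uniqueness of the Laplace transform, in the variables $1/4r$ and $y^2$, shows that $\psi$ is constant. The claim follows from the Hahn–Banach theorem.

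Choose $S_i$ with $\sum_i\|k_i-k_{S_i}\|_{L^1}\sup|F_i|\le\eta/2$. Let $\chi_1\in C_c^\infty(0,\infty)$ be nonnegative and equal to $1$ on their supports. Let $H_0(Z)$ be smooth, zero for $Z\le-1$, affine for large $Z$, and such that $H_0''\ge\sum_i|F_i''|\sup|S_i|$. For $y>0$, define

$$
\begin{aligned}
H(Z,\tanh y)&=\chi_1(y)H_0(Z)\cosh y,\\
H(Z,-\tanh y)&=\Big[\chi_1(y)H_0(Z)+\sum_iF_i(Z)S_i(y)\Big]\cosh y ,
\end{aligned}
$$

and extend $H$ by zero. This is a feedback function. The function

$$S(Z,y)=\operatorname{sgn}(y)\,H(Z,-\tanh y)\operatorname{sech}y$$

satisfies

$$
S(Z,y)+S(Z,-y)=\sum_iF_i(Z)S_i(y)\qquad(y>0). \tag{24}
$$

*Step 2: improved bounds.* By Lemma 5, (17) holds for a short time. We work on any interval $(0,T]$ on which it holds.

Lemma 8 gives $\|v-1\|_\beta\le C\nu$. By (12), for small $\varepsilon$,

$$
A=-\nu\operatorname{sgn}(n)H(Z,n)+O(\nu^{7/4}),\qquad\ell^\beta\|B\|_\beta\le\nu^8, \tag{25}
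$$

where the remainder is measured in $\|\cdot\|_0+\ell^\beta\|\cdot\|_\beta$. Write $g=g^0+\nu p$. Then (14), (16) and Lemma 3 give $|||p|||_T\le C$. Hence $q=q^0(1+O(\nu))$. By (15), there is a constant $R_0\ge2$ such that $Z\le-1$ for $\tau\le\tau_\nu-R_0$.

*Step 3: the Volterra equation.* For $\tau\ge\tau_\nu-R_0$ we have $\|g\|_{2+\beta}\le C\nu$. Thus, in $C^\beta$,

$$n=-\tanh y+O(\nu),\qquad D=\operatorname{sech}y+O(\nu).$$

At earlier times, $H(Z,\cdot)\equiv0$. So at all times the right side of (14) equals $\nu S(Z,y)+O(\nu^{7/4})$ in the norm $\ell^{1+\beta}\|\cdot\|_\beta$. Consequently,

$$|||p-\mathcal T_1S(Z,\cdot)|||_T\le C\nu^{3/4}.$$

Using $K-K_{yy}=-K_r$ and (24), we get

$$
(p-p_{yy})(\tau,0)=\sum_i\int_0^\tau k_{S_i}(r)F_i(Z(\tau-r))\,dr+O(\nu^{3/4}).
$$

For $\tau\ge\tau_\nu-R_0$ we have $y_0=O(\nu)$, and $q-1=(g_{yy}-g)/\varphi$ at $y_0$. Therefore

$$
Z=\lambda-\frac{q-1}\nu+O(\nu)=\lambda-\frac{q^0-1}\nu+(p-p_{yy})(\tau,0)+O(\nu^\beta). \tag{26}
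$$

By (15), $(q^0-1)/\nu-e^{\tau_\nu-\tau}\to0$ uniformly on this range as $\nu\to0$. This proves (18), which gives $Z\le Z_*-1$.

All three bounds in (17) have now been strictly improved. By continuity, (22) and Lemma 5, the solution is global and (17) holds for all time.

*Step 4: the speed.* Let $\tau\ge\tau_\nu-R_0$. The point $y_0$ is the unique minimizer of $\varphi$, and by Lemma 8 both $A$ and $B$ are $O(\nu^8)$ there. So (13) gives

$$
\frac d{d\tau}\log\min_y\varphi=q-1+O(\nu^8).
$$

The function $\log\min_y\varphi$ is bounded. On the other hand, (20) and (26) give

$$
j=\frac1{\nu mq}+O(\nu^2)=\frac1{\nu m}-\frac{q-1}{\nu m}+\nu\big[(Z-\lambda)^2+O(\nu)\big].
$$

Integrating $\gamma'=\sigma_*(1+\varepsilon j)$ yields (19). $\square$

## 4. Divergence of the vanishing viscosity approximations

By (19), the speed of the front is governed by time averages of $(Z-\lambda)^2$. We now choose a Volterra equation for which these averages need not converge, even in the presence of the error allowed in (18).

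### 4.1. A chaotic Volterra equation

Put $\Lambda_0=[1,6/5]$ and $\Lambda_1=[9/5,2]$. In this subsection, shift time so that $\tau_\nu=0$.

**Lemma 9.** *There are $F_1,F_2,k_1,k_2,\eta$ as in Proposition 6 with the following property. Let $Z$ be continuous in $(\tau,\lambda)$, with $Z\le-1$ for $\tau\le-R_0$, and let (18) hold afterward. Then there are times $\tau_0<\tau_1<\cdots$, numbers $z_i(\lambda)$, and a bounded function $Q_\lambda$ such that:*

*(i) The cycles $[\tau_{2i},\tau_{2i+2}]$ have lengths between two positive constants. For $i\ge1$, the mean of $(Z-\lambda)^2$ over the $i$-th cycle is at least $2$ and differs from $Q_\lambda+15(z_i+z_{i+1})$ by at most $1$.*

*(ii) For every sequence $(\iota_i)_{i\ge0}$ of zeros and ones, there is $\lambda\in[1,2]$ with $z_i(\lambda)\in\Lambda_{\iota_i}$ for all $i$.*

*Proof.* The pair $(F_1,k_1)$ will generate a triangular wave. The pair $(F_2,k_2)$ will make the height of each peak a prescribed function of the preceding height.

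Let $L$ be large, $\eta=L^{-2}$ and $\Pi=4L+2$. In this proof $O(\cdot)$ is independent of $L$. Let $P$ be the continuous piecewise linear function with nodes

$$
(1,0),\quad(L+1,L),\quad(2L+11,-10),\quad(2L+21,0),
$$

extended by zero. Its nonzero slopes are $\pm1$. Choose $M\in C_c^\infty(0,3)$ with

$$|M|\le2,\qquad M(1)=M(2)=-2,\qquad M(6/5)=M(9/5)=2 .$$

Let $F_1$ be smooth and nondecreasing, equal to $0$ for $Z\le-\eta$ and to $1$ for $Z\ge\eta$. Set

$$
k_1=P',\qquad F_2(Z)=\tfrac12M'(Z-L),\qquad k_2=\mathbf 1_{[\Pi-15,\Pi+15]}-\mathbf 1_{[\Pi/2-15,\Pi/2+15]} .
$$

We prove the following description by induction in time. This is possible because both kernels vanish on $[0,1]$.

- $F_1(Z)$ switches alternately from $0$ to $1$ and from $1$ to $0$ within windows of length at most $10\eta$. Define $\tau_i$ in the $i$-th window so that a sharp switch at $\tau_i$ has the same integral over the window. Then
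$$
\tau_0=-\log\lambda+O(\eta),\qquad\tau_{i+1}=\tau_i+2L+1+(-1)^i\lambda+O(\eta). \tag{27}
$$
- $F_2(Z)$ is supported within distance $5$ of the peak times $\pi_i=\tau_{2i}+L+1$. Its integral over any initial or final part of one such interval has modulus at most $4$.

This description has two consequences. First, $k_1*F_1(Z)$ differs by $O(\eta)$ from

$$Z_1(\tau)=\sum_i(-1)^iP(\tau-\tau_i).$$

The two are equal unless some $\tau-\tau_i$ is within $10\eta$ of a node of $P$. Second, $Z_2=k_2*F_2(Z)$ satisfies $|Z_2|\le4$ and is supported within $23$ of the peaks and troughs of $Z_1$.

*The switches.* Initially $|Z-\lambda+e^{-\tau}|\le\eta$. This produces the first window and keeps $Z>\eta$ just after it. For $\tau\ge\tau_0+L/2$ we have $e^{-\tau}\le\eta$.

Near the time predicted for $\tau_{i+1}$ in (27), only the $i$-th term of $Z_1$ is nonzero, and no node is involved. Hence

$$
\big|Z-\lambda-(-1)^i(2L+1+\tau_i-\tau)\big|\le2\eta
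$$

within distance $1/2$ of that time. This gives a window of length at most $6\eta$ and proves (27).

There are no other switches. Indeed, with $r=\tau-\tau_i$ and $i\ge1$, we have

$$(-1)^iZ=r+P(r)+O(\eta)\qquad\text{for }0\le r\le8,$$

and $(-1)^iZ\ge P(r)+(-1)^i\lambda-|Z_2|-O(\eta)$ from then until the next window. For $i=0$ we have $Z=\lambda(1-e^{-r})+P(r)+O(\eta)$.

*The peaks.* Define

$$
z_0=\lambda,\qquad z_{i+1}=\lambda+\int_{\pi_i-8}^{\pi_i+8}F_2(Z)\,d\tau .
$$

By (27), $\pi_{i}-\pi_{i-1}=\Pi+O(\eta)$. So for $|\tau-\pi_i|\le8$, the positive part of $k_2$ integrates over the whole preceding peak, and

$$
Z=L+z_i-|\tau-\pi_i|+O(\eta).
$$

Away from these intervals, $Z\le L-2+O(\eta)$ and $F_2(Z)=0$. Since $\int_{\mathbb R}\frac12M'(z-|r|)\,dr=M(z)$, we obtain

$$
z_{i+1}=\lambda+M(z_i)+O(\eta). \tag{28}
$$

In particular $z_i\le4+O(\eta)$, which gives the stated support of $F_2(Z)$. The partial integrals have modulus at most $3+O(\eta)$. This closes the induction. The integral definitions show that $\tau_i$ and $z_i$ are continuous in $\lambda$.

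*Proof of (i).* On the $i$-th cycle, $i\ge1$, we have $Z-\lambda=Z_1+Z_2+O(\eta)$. Up to $O(1/L)$, the mean of $Z_1^2$ depends only on $\lambda$, and it lies between $L^2/4$ and $L^2$.

Near the peak, $Z_1=L+O(1)$ and $Z_2$ has integral $30(z_i-\lambda)$. Near the trough, $Z_1=-L+O(1)$ and $Z_2$ has integral $-30(z_{i+1}-\lambda)$. So the mean of $2Z_1Z_2$ is

$$15(z_i+z_{i+1}-2\lambda)+O(1/L).$$

All remaining terms have mean $O(1/L)$. This proves (i) for large $L$.

*Proof of (ii).* Suppose that $z_i$ maps a closed interval of parameters onto $\Lambda_{\iota_i}$. This holds for $i=0$. By (28), $z_{i+1}$ takes values below $1$ and above $2$ on that interval. Hence it maps some closed subinterval onto $\Lambda_{\iota_{i+1}}$. The resulting nested intervals have a common point. $\square$

From now on, $H$ is given by Proposition 6 for the data of Lemma 9, and $f$ is given by Lemma 4.

### 4.2. Traveling waves

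**Lemma 10.** *Consider traveling waves of (2) from $c_L$ to $c_R$ whose end states lie in the strip $|v-1|\le\nu^{1/2}$ and whose speed is $\sigma=\sigma_*(1+\varepsilon j)$ with $0\le j\le\nu^{-1}+Z_*+1$. At least one such wave exists, and each of them has $\sigma=\sigma_\lambda+O(\nu)\,d$.*

*Proof.* Integrate (9) along the wave. Since $b(\pm1)=0$, we get $\Phi=\sigma\rho$. Thus $w\equiv j$ and $u_y=-(1+\varepsilon j)\,v\,b(u)$, so

$$
m(1+\varepsilon j)\,b(u)\,\frac{d\log v}{du}=\hat G(v,u)-j. \tag{29}
$$

On each of the lines $u=\pm1$, the strip contains exactly one equilibrium, and it is a saddle. Let $v_-(u)$ be the orbit leaving the saddle at $u=1$, and $v_+(u)$ the orbit entering the saddle at $u=-1$.

For $u\ge\nu^{12}$, (6) shows that $\hat G-j$ is positive on the upper edge of the strip and negative on the lower edge. So $v_-$ stays in the strip down to $u=\nu^{12}$. On the fixed interval near $u=0$ where $H\equiv0$, this orbit is attracted at a rate comparable to $\nu^{-9}$ to the zero of $\hat G-j$. The orbit $v_+$ behaves symmetrically. For small $\varepsilon$ and $\mu$, it follows that

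$$
v_-(\nu^{12})=1+\nu^9j+O(\nu^{11}),\qquad v_+(-\nu^{12})=1-\nu^9j+O(\nu^{11}).
$$

On $|u|\le\nu^{12}$, Gronwall's inequality gives $v_\pm=1+O(\nu^8)$. Integrating (29) there, we find

$$
\log v_-(0)-\log v_+(0)=2\nu^9j-2\nu^8/m+O(\nu^{11}).
$$

This continuous function of $j$ changes sign, and each of its zeros satisfies $j=1/(\nu m)+O(\nu^2)$. Its zeros correspond exactly to the traveling waves. $\square$

### 4.3. Proof of Theorem 1

*Part (a).* Let $U$ be the global solution of Proposition 6. The family $U^{\varepsilon_c}$ consists of the rescalings $U(x/h,t/h)$, with $h$ proportional to $\varepsilon_c$.

The curves $h\gamma(t/h)$ are uniformly Lipschitz. So every sequence $h\to0$ has a subsequence along which they converge locally uniformly to a curve $\Gamma$. Since $x_y=v$ is close to $1$, property (P) shows that $c\to c_L$ to the left of $\Gamma$ and $c\to c_R$ to its right.

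On any compact subset of $\{t>0\}$ that avoids $\Gamma$, the saturation solves, for small $h$, a scalar viscous conservation law with flux $f(\cdot,c_L)$ or $f(\cdot,c_R)$. Both fluxes are strictly concave on $I_*$. The local energy estimate and Tartar's compensated compactness theorem [21] give strong convergence of $s$ along a further subsequence.

The energy estimate also gives $\varepsilon_cs_x\to0$ in $L^2$ on such sets. By (22), $\varepsilon_c|s_x|$ is bounded by a constant times $1+t^{-1/8}$. Hence $\varepsilon_cs_x\to0$ in $L^1_{\rm loc}$. We can therefore pass to the limit in the weak form of (2)–(3).

*Part (b).* Take a traveling wave from Lemma 10, with end states $U_\pm$ and speed $\sigma_{\rm tw}$. Join $U_L$ to $U_-$, and $U_+$ to $U_R$, by the entropy solutions of the two concave scalar laws. Any shocks in these solutions have profiles. By (8), the first wave is slower than $\sigma_{\rm tw}$ and the last is faster. This gives an admissible scale-invariant solution with an undercompressive shock.

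By (19) and Lemma 9(i), every limit front satisfies $\Gamma'\ge\sigma_\lambda+(2-O(\nu))d$ almost everywhere. Hence $\Gamma'\ge\sigma_{\rm tw}+d$. By (17) and (20), the limit takes values in the strip of Lemma 10, and $\Gamma'$ lies in the range of speeds considered there. That lemma shows that no traveling wave of speed $\Gamma'(t)$ joins such states.

*Part (c).* In Lemma 9(ii), choose a sequence made of alternating blocks of zeros and ones. Let the $k$-th block end at index $N_k$, with $N_{k+1}/N_k\to\infty$. There are uncountably many such sequences. Different sequences give different values of $\lambda$, and hence of $\kappa$.

On the interior cycles of a block of zeros, the mean of $(Z-\lambda)^2$ is at most $Q_\lambda+37$. On those of a block of ones, it is at least $Q_\lambda+53$. Put

$$\bar\sigma=\sigma_\lambda+(Q_\lambda+45)\,d .$$

Let $t_k$ be the time at which block $k$ ends, and take $h=t_0/t_k$. After rescaling, block $k$ occupies an interval tending to $(0,t_0)$, and block $k+1$ an interval tending to $(t_0,\infty)$.

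Let $k$ run through the blocks of zeros and extract a convergent subsequence by (a). By (19), the limit satisfies (4). Letting $k$ run through the blocks of ones gives a limit with the two intervals interchanged. The two limits have different concentrations, so the family does not converge in distributions. $\square$

### 4.4. Proof of Corollary 2

Neither $f$ nor $d$ depends on $\alpha$. Take $\alpha_k\to0$ and, for each $k$, a ratio $\kappa_k$ as in Theorem 1(c). After passing to a subsequence, $\kappa_k/\alpha_k$ converges in $J$ and the speeds $\bar\sigma_k$ converge.

For each $k$, take the two limit points given by Theorem 1(c) with $t_0=1$. Their fronts are uniformly Lipschitz. On either side of its front, each saturation is an entropy solution of a fixed strictly concave scalar law. So both sequences are relatively compact in $L^1_{\rm loc}$.

Their subsequential limits solve (1) with $\alpha=0$ and satisfy the two versions of (4). When $\alpha=0$, the Rankine–Hugoniot condition makes every jump in $c$ a contact discontinuity. By (8), these contacts have the crossing configuration.

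Finally, approximate each of the two solutions for $\alpha_k$ within $1/k$, in a metric for $L^1_{\rm loc}$, by a solution of (2) with $\kappa=\kappa_k$. Here $\varepsilon_c$ can be taken arbitrarily small. Interlacing the two sequences gives the result. $\square$

We close with two comments on the scope of Theorem 1.

First, the flow function is specially constructed. It has fine structure in $c$, and it is close to $f_0$ in $C^1$ but not in $C^2$. The theorem does not decide convergence for monotone models or for the unperturbed boomerang model.

Second, the profile criterion fails for a whole interval of $\kappa$, whereas divergence is proved for an uncountable subset of that interval. We make no claim about the measure of this subset.
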